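\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\zeroh}{\hat{0}}
\newcommand{\oneh}{\hat{1}}
\newcommand{\piu}{p^\uparrow}
\newcommand{\pid}{p^\downarrow}
\newcommand{\up}{{\uparrow}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[Submodular functions on trim lattices]
{Minimizing submodular functions on trim and semidistributive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Trim lattice, semidistributive lattice, extremal lattice,
Cambrian lattice, submodular function}

\begin{abstract}
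A submodular function on a finite distributive lattice can be minimized in
time polynomial in the number $n$ of join-irreducibles, even though the
lattice may have $2^n$ elements. We study how much of this survives without
distributivity. We show that $O(n^8)$ evaluations of the function suffice on
every trim lattice and on every semidistributive lattice. In contrast, there
are extremal lattices on which $2^{\Omega(\sqrt n/\log^2 n)}$ evaluations are
needed.

For integer-valued functions we also bound the running time. It is
quasi-polynomial on every semidistributive lattice, and polynomial on the
Tamari lattices and on all Cambrian lattices.
\end{abstract}
\maketitle

\section{Introduction}

A finite distributive lattice is determined by its poset of
join-irreducibles, which may be exponentially smaller than the lattice.
Much of the importance of distributive lattices in optimization comes from
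an algorithmic counterpart of this fact. By a theorem of Gr\"otschel,
Lov\'asz and Schrijver [GLS1, GLS2], a submodular function on a distributive
lattice can be minimized in time polynomial in the number of
join-irreducibles. Combinatorial algorithms were later given by Schrijver
[Sc] and by Iwata, Fleischer and Fujishige [IFF].

In [Th], Thomas proposed trim lattices as the ungraded analogue of
distributive lattices, and showed that the two classes share many structural
properties. The aim of this paper is to show that the analogy reaches as far
as submodular minimization, and that it does not reach the larger classes
from which the definition of trimness is built.

We first fix our terminology. Every lattice in this paper is finite. A
function $f:L\to\R$ is {\it submodular} if
$$f(x)+f(y)\geq f(x\wedge y)+f(x\vee y)\qquad\text{for all }x,y\in L.$$
We write $J$ and $M$ for the sets of join-irreducibles and meet-irreducibles
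of $L$, and put $n=\max(|J|,|M|)$. The lattice is determined by its
{\it table}, which records the pairs $(j,m)\in J\times M$ with $j\leq m$. Our
problem is the following. We are given the table, and we may ask for the
values of $f$ at elements of our choice. We must find an element at which $f$
is smallest.

A lattice is {\it extremal} [Ma] if it has a chain of length $|J|=|M|$. An
element $x$ is {\it left modular} if $(y\vee x)\wedge z=y\vee(x\wedge z)$
whenever $y<z$. A lattice is {\it trim} if it has a chain of length $|J|=|M|$
consisting of left modular elements. A lattice is {\it join-semidistributive}
if $x\vee y=x\vee z$ implies $x\vee(y\wedge z)=x\vee y$. It is
{\it meet-semidistributive} if the dual condition holds, and
{\it semidistributive} if both hold. A trim lattice need not be
semidistributive [TW].

Submodular minimization on non-distributive lattices has mostly been studied
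for direct products of explicitly listed lattices. Krokhin and Larose [KL]
treated products of pentagons, among others, by nesting one minimization
inside another. Products of diamonds were studied by Kuivinen [Ku] and
settled in [FKMTT]. The recent preprint [Pr] treats products of modular
lattices, and records the problem for general lattices as open. These results
give no polynomial bound for the Tamari lattice, which has exponentially many
elements and is not a product. The difficulty is that the convexity theory of
Edmonds [Ed] and Lov\'asz [Lo] depends on a large supply of modular
functions, and a non-distributive lattice may have very few of them.

We find a substitute for this theory. For every probability distribution on a
trim or semidistributive lattice, there is a maximal chain which is
{\it balanced} (Theorem \ref{balanced}). The values of $f$ on this one chain
give a lower bound for $f$ on the whole lattice, and the mean of this bound is
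at least the least value on the chain. The proof uses Brouwer's fixed point
theorem. We deduce that, on any trim or semidistributive lattice, a
real-valued submodular function can be minimized exactly with $O(n^8)$
evaluations (Theorem \ref{queries}).

There is no such theorem for arbitrary lattices, or even for extremal ones.
We construct extremal lattices on which every algorithm needs
$2^{\Omega(\sqrt n/\log^2n)}$ evaluations (Theorem \ref{lower}). Thus left
modularity, the condition which distinguishes trim lattices from extremal
lattices, cannot be dropped. (These examples have no bearing on powers of one
fixed lattice.)

Theorem \ref{queries} counts evaluations only; the computation between
evaluations is not efficient. For semidistributive lattices we give a second
algorithm, whose running time we can control. Let $f$ take integer values in
$[-Z,Z]$, and put $N=n+\log Z$. Then $f$ can be minimized in time
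$N^{O(\log n)}$ on any semidistributive lattice (Theorem \ref{quasi}). The
time is $N^{O(1)}$ on any lattice quotient of weak order on a finite
reflection group (Theorem \ref{cambrian}). This includes the Tamari lattices
and all of Reading's Cambrian lattices [Re]. We have not been able to settle
the following.

\begin{question}
Can submodular functions be minimized in time $N^{O(1)}$ on all trim
lattices, or on all semidistributive lattices?
\end{question}

\section{Trim and Semidistributive Lattices}

We start with some elementary facts. The length of $L$ is at most $n$, and
$|L|\leq 2^n$. Every meet-irreducible of an interval $[a,b]$ has the form
$b\wedge m$, where $m\in M$, $m\geq a$ and $m\not\geq b$. The dual statement
holds for join-irreducibles. In particular, passing to an interval does not
increase $n$. We will use two known results.

\begin{proposition}[{[Th, Theorem 1]}]\label{intervals}
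Every interval of a trim lattice is trim.
\end{proposition}

\begin{proposition}[{[FJN, Chapter II]}]\label{equal}
In a semidistributive lattice, $|J|=|M|$.
\end{proposition}

By a {\it character} of a lattice we mean a lattice homomorphism onto the
two-element lattice $\{0,1\}$. To give a character is to write the lattice as
a disjoint union $[\zeroh,m]\sqcup[\pi,\oneh]$. The next two sections depend
only on the following property.

\begin{definition}
A lattice is {\it cleavable} if every interval with at least three elements
has at least two characters.
\end{definition}

\begin{lemma}\label{cleavable}
Trim lattices, join-semidistributive lattices and meet-semidistributive
lattices are cleavable.
\end{lemma}

\begin{proof}
Each of these classes is closed under taking intervals (by Proposition
\ref{intervals} in the first case). So it is enough to find two characters of
$L$ itself when $|L|\geq3$.

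Let $L$ be trim, with a chain $\zeroh=x_0\lessdot\dots\lessdot x_n=\oneh$.
Each step of the chain accounts for at least one new join-irreducible, and
hence for exactly one. Let $j$ be the unique join-irreducible which is not
below $x_{n-1}$. Then $L=[\zeroh,x_{n-1}]\sqcup[j,\oneh]$. Dually,
$L=[\zeroh,m]\sqcup[x_1,\oneh]$ for some $m$. Since $n\geq2$, these two
characters differ at $x_1$.

Let $L$ be join-semidistributive, and let $b$ be a coatom. If $x,y\not\leq b$,
then $b\vee x=b\vee y=\oneh$, so $x\wedge y\not\leq b$. Thus $[\zeroh,b]$ is
the zero set of a character, and we are done if there are two coatoms.
Otherwise $L=[\zeroh,b]\sqcup\{\oneh\}$. A coatom of $[\zeroh,b]$ then gives a
character of $[\zeroh,b]$, which extends to a second character of $L$. The
meet-semidistributive case is dual.
\end{proof}

\section{Balanced Chains}

In this section, $L$ has at least two elements. Let $C$ be a chain
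$\zeroh=c_0<c_1<\dots<c_k=\oneh$, not necessarily maximal. Let $\omega$ be an
ordering of its {\it interior} elements $c_1,\dots,c_{k-1}$.

We use these data to cut an element $x\in L$ into pieces. Initially there is
one interval, $[\zeroh,\oneh]$, whose piece is $x$. We take the interior
elements in the order $\omega$. When we come to $c$, it lies strictly inside
exactly one of the current intervals, say $[a,b]$, with piece $z$. We replace
this interval by $[a,c]$ with piece $z\wedge c$, and $[c,b]$ with piece
$z\vee c$. In the end we have pieces
$$z_i=z_i(x,\omega)\in[c_{i-1},c_i],\qquad 1\leq i\leq k.$$
If $f$ is submodular, then $f(z)\geq f(z\wedge c)+f(z\vee c)-f(c)$ at each
cut. Therefore
\begin{equation}\label{cut}
f(x)\geq f(\zeroh)+\sum_{i=1}^k\bigl(f(z_i)-f(c_{i-1})\bigr).
\end{equation}
When $C$ is maximal, each $z_i$ is $c_{i-1}$ or $c_i$, so the right-hand side
involves only the values of $f$ on $C$.

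\begin{definition}
Let $\mu$ be a probability distribution on $L$, and let $x$ be drawn from
$\mu$. A maximal chain $C$ is {\it balanced} for $\mu$ if there is a random
ordering $\omega$, independent of $x$, such that the probabilities
$p_i=\Pr(z_i(x,\omega)=c_i)$ satisfy $p_1\geq p_2\geq\dots\geq p_k$.
\end{definition}

\begin{example}
In a distributive lattice the ordering is irrelevant. We obtain a balanced
chain by adding the join-irreducibles $j$ in decreasing order of
$\Pr(j\leq x)$. This is the chain used in the greedy algorithm of [Ed] and in
the Lov\'asz extension [Lo].

Now take the pentagon with maximal chains $\zeroh<a<b<\oneh$ and
$\zeroh<d<\oneh$. Let $\mu(a)=\mu(b)=0.3$ and $\mu(d)=0.4$. The short chain
gives $(p_1,p_2)=(0.4,0.6)$. The long chain gives $(0.6,0.7,0.4)$ if we cut
first at $a$, and $(0.6,0.3,0.4)$ if we cut first at $b$. None of these is
decreasing. However, a fair coin toss between the two orderings gives
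$(0.6,0.5,0.4)$, so the long chain is balanced.

For the uniform distribution on the atoms of the diamond $M_3$, every maximal
chain gives $(1/3,2/3)$, so no chain is balanced.
\end{example}

\begin{theorem}\label{balanced}
Every probability distribution on a cleavable lattice has a balanced chain.
In particular, this holds for trim lattices and for semidistributive
lattices.
\end{theorem}

We need some notation for the proof. Write $\up w=[w,\oneh]$. Let $\mP$ be
the simplex of probability distributions on $L$, and let $\Delta\subseteq\mP$
be the closed subset of those whose support is a chain. For $\nu\in\Delta$,
let $C(\nu)$ be the support of $\nu$ together with $\zeroh$ and $\oneh$. List
its elements as $c_0<\dots<c_k$, and put $t_i=\nu(\up c_i)$.

Let $\omega_\nu$ be the order in which the interior elements of $C(\nu)$
first appear in an infinite sequence of independent samples from $\nu$. The
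probability of any given ordering is a smooth function of the positive
numbers $\nu(c_i)=t_i-t_{i+1}$, $1\leq i<k$.

\begin{lemma}\label{fixed}
Let $x$ be drawn from a distribution $\mu$ on any lattice $L$. There is a
$\nu\in\Delta$ such that, with $\omega_\nu$ independent of $x$,
\begin{equation}\label{equilibrium}
\E\,\chi\bigl(z_i(x,\omega_\nu)\bigr)=t_i
\end{equation}
for every $i$ and every character $\chi$ of $[c_{i-1},c_i]$.
\end{lemma}

\begin{proof}
We first define a map $R:\mP\to\Delta$. For $\lambda\in\mP$ and $0<t\leq1$,
let
$$y_\lambda(t)=\bigvee\{w\in L\mid \lambda(\up w)\geq t\}.$$
This is weakly decreasing in $t$. Let $R(\lambda)$ be the distribution of
$y_\lambda(t)$ when $t$ is uniform. We use the norm
$\|\lambda\|=\max_w|\lambda(\up w)|$ on signed measures. If
$\|\lambda-\lambda'\|\leq\epsilon$, then
$y_\lambda(t+\epsilon)\leq y_{\lambda'}(t)$ for $t\leq1-\epsilon$, and
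similarly with $\lambda$ and $\lambda'$ exchanged. Hence
\begin{equation}\label{lipschitz}
\|R(\lambda)-R(\lambda')\|\leq\|\lambda-\lambda'\|.
\end{equation}

Next, suppose that $[a,b]=[a,m]\sqcup[\pi,b]$ is a character of an interval.
We claim that
\begin{equation}\label{conserve}
R(\lambda)(\up\pi)=\lambda(\up\pi)\quad\text{if $\lambda$ is supported on }
[\zeroh,a]\cup[a,b]\cup[b,\oneh].
\end{equation}
Indeed, if $t\leq\lambda(\up\pi)$, then $y_\lambda(t)\geq\pi$. If
$t>\lambda(\up\pi)$, then any $w$ with $\lambda(\up w)\geq t$ lies below some
element of the support which is not above $\pi$. All such elements lie below
$m$. So $y_\lambda(t)\leq m$, which proves the claim.

Now fix a positive integer $K$, and let $\nu\in\Delta$. Draw $x$ from $\mu$
and $y_1,\dots,y_K$ from $\nu$, all independently. Cut $x$ at the distinct
elements among the $y_r$ other than $\zeroh$ and $\oneh$, in order of first
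appearance. Let $\sigma$ be the sum of the point masses at the resulting
pieces, minus the sum of the point masses at the elements where we cut. If we
add to $\sigma$ the point masses at $y_1,\dots,y_K$, we get a non-negative
measure of total mass $K+1$. Thus
$$\Lambda_K(\nu)=\frac{\E\sigma+K\nu}{K+1}$$
lies in $\mP$. It is a polynomial function of $\nu\in\Delta$. By Brouwer's
theorem, $\Lambda_K\circ R:\mP\to\mP$ has a fixed point. Applying $R$ to it,
we obtain $\nu_K\in\Delta$ with
$$\nu_K=R(\Lambda_K(\nu_K)).$$
Let $\sigma_K$ be the random measure $\sigma$ associated to $\nu_K$. Pass to a
subsequence along which $\nu_K$ converges to some $\nu\in\Delta$, and let
$C=C(\nu)$. We will show that $\nu$ satisfies (\ref{equilibrium}). Fix a
character $\chi$ of $[a,b]=[c_{i-1},c_i]$, with $\chi^{-1}(1)=[\pi,b]$.

Let $\epsilon_K$ be the probability that some interior element of $C$ is
missing from the $K$ samples from $\nu_K$. These elements have positive mass
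under $\nu$, so $\epsilon_K$ decays exponentially in $K$. When none is
missing, all the samples and all the pieces lie in
$[\zeroh,a]\cup[a,b]\cup[b,\oneh]$. So $\Lambda_K(\nu_K)$ is within
$\epsilon_K$ of a distribution supported on this set. By (\ref{lipschitz})
and (\ref{conserve}),
$$\bigl|\Lambda_K(\nu_K)(\up\pi)-\nu_K(\up\pi)\bigr|\leq2\epsilon_K.$$
Multiplying by $K+1$ shows that $\E\sigma_K(\up\pi)-\nu_K(\up\pi)$ tends to
zero. Therefore $\E\sigma_K(\up\pi)$ tends to $\nu(\up\pi)=t_i$.

We now compute this limit in a second way. With probability tending to 1, all
the interior elements of $C$ are sampled before any element outside $C$.
Moreover, the order in which they appear converges in distribution to
$\omega_\nu$. Consider the moment when these cuts, and no others, have been
made. Among the pieces other than $z_i$, exactly $k-i$ lie above $\pi$. Among
the elements where we have cut, exactly $k-i$ lie above $\pi$. So at this
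moment the signed measure of $\up\pi$ is $\chi(z_i)$.

Each later cut takes place inside some $[c_{l-1},c_l]$. On that interval the
indicator function of $\up\pi$ is either constant or equal to $\chi$, so it is
modular. Hence later cuts do not change the measure of $\up\pi$. Since
$|\sigma_K(\up\pi)|\leq|L|$ in all cases, $\E\sigma_K(\up\pi)$ tends to the
left-hand side of (\ref{equilibrium}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
If the chain $C(\nu)$ supplied by Lemma \ref{fixed} is maximal, then
(\ref{equilibrium}) says that $p_i=t_i$, so this chain is balanced. We show
that it is maximal for almost every $\mu$.

Fix a chain $C$ from $\zeroh$ to $\oneh$, of length $k$, which is not maximal.
Since $L$ is cleavable, we can choose one character of each interval
$[c_{i-1},c_i]$, and a second character of one of them. Let $w$ be an element
of that interval where its two characters differ, and let $S=C\cup\{w\}$.

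Suppose that $\mu$ satisfies (\ref{equilibrium}) for some $\nu$ with
$C(\nu)=C$. For fixed $t_1>\dots>t_k$, our $k+1$ characters and the condition
$\mu(L)=1$ impose $k+2$ linear equations on the numbers $\mu(x)$. Their
coefficients are smooth functions of $t$.

Consider the columns of this system indexed by $S$. An element
$x\in[c_{l-1},c_l]$ has the same pieces for every ordering: $z_i=c_i$ for
$i<l$, $z_l=x$, and $z_i=c_{i-1}$ for $i>l$. So the $k+1$ columns indexed by
$C$ form a staircase, and are linearly independent. In each of them, the two
characters of the special interval contribute equal entries. In the column of
$w$ they do not. Thus the $k+2$ columns indexed by $S$ are independent.

It follows that $\mu$ is a smooth function of $t$ and of the numbers $\mu(x)$
with $x\notin S$. These are $k+(|L|-k-2)=|L|-2$ parameters, whereas $\mP$ has
dimension $|L|-1$. So such $\mu$ form a set of measure zero.

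There are finitely many chains, so almost every $\mu$ has a balanced chain.
The set of $\mu$ for which a given maximal chain is balanced is closed,
because the distributions on its orderings form a compact set. Hence every
$\mu$ has a balanced chain.
\end{proof}

\section{Minimization on Trim Lattices}

We now apply balanced chains to our problem.

\begin{theorem}\label{queries}
Let $L$ be trim or semidistributive, or more generally cleavable. There is a
deterministic procedure which finds a minimizer of any submodular function
$f:L\to\R$ using $O(n^8)$ evaluations of $f$.
\end{theorem}

The first step is an approximate version. It is important that the error
depends only on the values of $f$ on a prescribed subset, which need not be a
sublattice.

\begin{lemma}\label{approx}
Let $L$ be cleavable of length $h$, let $X\subseteq L$ be non-empty, and let
$r\geq2$. Using at most $(h+1)(1+r\ln|X|)$ evaluations of a submodular
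function $f$, we can evaluate it at an element $y\in L$ with
$$f(y)\leq\min_Xf+\frac1r\Bigl(\max_Xf-\min_Xf\Bigr).$$
\end{lemma}

\begin{proof}
We may assume that $|L|\geq2$. We maintain a set $Y$, initially equal to $X$.
In each round, we take a chain $C$ which is balanced for the uniform
distribution on $Y$, with its random ordering $\omega$, and we evaluate $f$ on
$C$. We then know the function
$$\ell(x)=f(\zeroh)+\sum_{i=1}^k
\Pr\nolimits_\omega\bigl(z_i(x,\omega)=c_i\bigr)
\bigl(f(c_i)-f(c_{i-1})\bigr).$$
By (\ref{cut}), $\ell\leq f$ on $L$. Put $p_0=1$ and $p_{k+1}=0$. Since $C$ is
balanced, the mean of $\ell$ on $Y$ is
$$\sum_{i=0}^k(p_i-p_{i+1})f(c_i)\geq\min_Cf.$$
We end the round by deleting from $Y$ the $\lceil|Y|/r\rceil$ elements with
the largest values of $\ell$. After at most $1+r\ln|X|$ rounds, $Y$ is empty.
Let $y$ be the best element evaluated.

Consider the round in which a minimizer $x^\circ$ of $f$ on $X$ is deleted.
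Fewer than $|Y|/r$ elements of $Y$ have $\ell(x)>\ell(x^\circ)$, and these
satisfy $\ell(x)\leq\max_Xf$. The others satisfy $\ell(x)\leq\min_Xf$. So the
mean of $\ell$ on $Y$, and hence $\min_Cf$, obeys the required bound.
\end{proof}

Dadush, V\'egh and Zambelli [DVZ] pass from approximate to exact minimization
of set functions by discarding one interval of the lattice at a time. We
follow the same plan. In our setting the elements which remain need not form
a sublattice, and this is the reason for the form of Lemma \ref{approx}.

\begin{proof}[Proof of Theorem \ref{queries}]
By a {\it cell} we mean an interval $[j,m]$ with $j\in J\cup\{\zeroh\}$ and
$m\in M\cup\{\oneh\}$. There are at most $D=(n+1)^2$ cells, and each is
cleavable.

We maintain a set $X$, initially equal to $L$. In each phase, for every cell
$I$ which meets $X$, we apply Lemma \ref{approx} to the lattice $I$ and the
subset $X\cap I$, with $r=2D$. This gives an element $y_I\in I$. We choose one
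of these cells for which $f(y_I)$ is largest, and remove all its elements from
$X$. When $X$ is empty, we return the best element evaluated.

There are at most $D$ phases. Each uses Lemma \ref{approx} at most $D$ times,
and each use costs $O(n^2D)$ evaluations. The total is $O(n^8)$.

To prove correctness, let $g=f-\min_Lf$. Since $g$ is submodular and
non-negative, both $g(x\wedge y)$ and $g(x\vee y)$ are at most $g(x)+g(y)$.
Consider a phase, and let $\Gamma=\max_Xg$. For $x\in X$ we have the usual
interpolation formula
$$x=\bigvee_{j\leq x}\ \bigwedge_{m\geq x}y_{[j,m]},$$
where $j\in J\cup\{\zeroh\}$ and $m\in M\cup\{\oneh\}$. It holds because the
inner meet lies between $j$ and $x$. Hence $g(x)\leq D\max_Ig(y_I)$ for every
$x\in X$. So the cell $I$ which we remove satisfies $g(y_I)\geq\Gamma/D$.

In some phase, a minimizer of $f$ is removed from $X$. In that phase, Lemma
\ref{approx} also gives $g(y_I)\leq\Gamma/(2D)$. Therefore $\Gamma=0$ and
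$g(y_I)=0$, so we have evaluated $f$ at a minimizer.
\end{proof}

\begin{remark}
A balanced chain can be found without evaluating $f$, by solving a linear
program for each maximal chain. So the procedure is effective, although it is
slow.
\end{remark}

\section{Extremal Lattices}

Trimness combines left modularity with extremality. On a trim lattice, Theorem
\ref{queries} gives a bound which is polynomial in the length. In this section
we show that neither condition gives such a bound by itself.

For left modularity this is easy. Take the modular lattice of length two with
$k$ atoms. Let $f(\zeroh)=f(\oneh)=0$, and let $f$ be $-1$ at one atom and $1$
at the others. This function is submodular, and finding the special atom takes
$k-1$ evaluations in the worst case. Of course, this lattice has many
irreducibles. An extremal lattice has as few as possible.

\begin{theorem}\label{lower}
There is a constant $c>0$ such that, for infinitely many $n$, some extremal
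lattice of length $n$ has the following property. Any randomized algorithm
which minimizes every submodular function on it with probability at least
$2/3$ makes at least $2^{c\sqrt n/\log^2n}$ evaluations in the worst case.
\end{theorem}

\begin{remark}
We hide the minimizer using a function of the kind employed by Svitkina and
Fleischer [SF] for constrained problems on Boolean lattices, together with its
dual. The last part of the proof is an explicit case of Markowsky's theorem
[Ma] that every lattice is an interval of an extremal lattice.
\end{remark}

\begin{proof}
Take a projective plane of large order $q$. Let $K$ consist of the pairs
$y=(P_y,Q_y)$ in which $P_y$ is the set of all points lying on no line of
$Q_y$, and $Q_y$ is the set of all lines containing no point of $P_y$. Ordered
by inclusion of the sets $P_y$, this is a lattice, with
$$P_{y\wedge z}=P_y\cap P_z,\qquad Q_{y\vee z}=Q_y\cap Q_z.$$
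Any set of at most $q$ points is of the form $P_y$, since every other point
lies on a line missing the set. Dually, any set of at most $q$ lines is of the
form $Q_y$. Put
$$\lambda=\lceil\ln q\rceil,\quad\alpha=\lfloor q/\lambda^2\rfloor,\quad
\epsilon=q^{-1/3},\quad\rho=(q+1)(1-1/q)^q\geq q/4.$$

Choose a set $B$ of lines by including each line independently with
probability $1/q$. Let $A$ be the set of points lying on no line of $B$. We
call $B$ {\it good} if:

(i) no point lies on more than $\lambda$ lines of $B$;

(ii) every line not in $B$ contains between $(1-\epsilon)\rho$ and
$(1+\epsilon)\rho$ points of $A$.

Condition (i) fails at a given point with probability at most
$2^\lambda/\lambda!=o(q^{-2})$. Given that a line is not in $B$, its points
belong to $A$ independently, each with probability $(1-1/q)^q$. By the
Chernoff bound, (ii) fails for it with probability at most
$2e^{-\epsilon^2\rho/3}$. So $B$ is good with probability $1-o(1)$.

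For good $B$, let $f_B=h_B+k_B$, where
\begin{align*}
h_B(y)&=\min\Bigl\{|P_y|,\ \alpha,\
\alpha-\frac{\alpha}{4\lambda}+\frac{|B\setminus Q_y|}{\lambda}\Bigr\},\\
k_B(y)&=\min\Bigl\{|Q_y|,\ \alpha,\
\frac{\alpha}{8\lambda}+\frac{|A\setminus P_y|}{(1+\epsilon)\rho}\Bigr\}.
\end{align*}
By (ii), the pair $(A,B)$ belongs to $K$, and the value of $f_B$ there is less
than $\alpha$. We compare $f_B$ with
$$f_0(y)=\min\{|P_y|,\alpha\}+\min\{|Q_y|,\alpha\}.$$
If $|P_y|<\alpha$, then $|Q_y|\geq q^2-\alpha(q+1)\geq\alpha$. So
$f_0\geq\alpha$ everywhere.

\begin{lemma}
If $B$ is good, then $f_B$ is submodular on $K$.
\end{lemma}

\begin{proof}
Write $h=h_B$, and let $b(y)$ be the third term in its definition. All three
terms are order-preserving. Let $y,z\in K$.

If $h(y)=\alpha$, then $h(y\vee z)\leq h(y)$ and $h(y\wedge z)\leq h(z)$.

If $h(y)=|P_y|$ and $h(z)=|P_z|$, then $|P_y\cup P_z|\leq2\alpha\leq q$. So
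$P_{y\vee z}=P_y\cup P_z$, and the submodular inequality follows.

If $h(y)=b(y)$ and $h(z)=b(z)$, we use the fact that $b$ is submodular. This
holds because $Q_{y\vee z}=Q_y\cap Q_z$ and $Q_{y\wedge z}\supseteq Q_y\cup Q_z$.

Up to symmetry, there remains the case $h(y)=|P_y|$, $h(z)=b(z)$. Every line
in $Q_z\setminus Q_{y\vee z}$ passes through a point of $P_y\setminus P_z$. By
(i), $b(y\vee z)\leq b(z)+|P_y\setminus P_z|$. Since
$h(y\wedge z)\leq|P_y\cap P_z|$, the inequality holds here too.

The argument for $k_B$ is dual. In place of (i), it uses the fact that every
line contains at most $(1+\epsilon)\rho$ points of $A$.
\end{proof}

\begin{lemma}\label{hidden}
For each $y\in K$, the probability that $B$ is good and $f_B(y)\neq f_0(y)$ is
at most $2e^{-\alpha/20}$.
\end{lemma}

\begin{proof}
If $h_B(y)\neq\min\{|P_y|,\alpha\}$, then $|P_y|>3\alpha/4$ and
$|B\setminus Q_y|<\alpha/4$. Any $s$ points meet at least
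$s(q+1)-\binom s2$ lines. Taking $s=\lceil3\alpha/4\rceil$, we see that at
least $\alpha q/2$ lines lie outside $Q_y$. So $|B\setminus Q_y|$ is binomial
with mean at least $\alpha/2$. It is less than $\alpha/4$ with probability at
most $e^{-\alpha/16}$.

Now let $s=\min\{|Q_y|,\alpha\}$, and fix $T\subseteq Q_y$ of size $s$. The
points of $A$ on lines of $T$ lie outside $P_y$. So, if $B$ is good,
$$|A\setminus P_y|\geq(s-|T\cap B|)(1-\epsilon)\rho-\alpha^2/2.$$
For large $q$, this gives
$$\frac{|A\setminus P_y|}{(1+\epsilon)\rho}
\geq s-|T\cap B|-2\epsilon\alpha-\frac{2\alpha^2}{q}
\geq s-|T\cap B|-\frac{\alpha}{16\lambda}.$$
Thus $k_B(y)\neq s$ forces $|T\cap B|>\alpha/(16\lambda)$. Since $|T\cap B|$
is binomial with mean at most $\alpha/q$, this has probability at most
$(16e\lambda/q)^{\alpha/(16\lambda)}\leq e^{-\alpha/20}$.
\end{proof}

It remains to place $K$ inside an extremal lattice. Form a directed graph
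whose vertices are the points, the lines, and two more vertices $o$ and $o'$.
It has $n=2(q^2+q+2)$ vertices. There is an arrow from $o$ to each point, from
each point to each line through it, and from each line to $o'$. Let $E$
consist of the pairs $(X,Y)$ of disjoint sets of vertices with no arrow from
$X$ to $Y$, such that neither set can be enlarged. Order $E$ by inclusion of
the sets $X$.

Like $K$, this is the lattice of closed pairs of a Galois connection. So it
has at most $n$ join-irreducibles and at most $n$ meet-irreducibles. List the
vertices so that all arrows point backwards. Each initial segment, paired with
its complement, belongs to $E$. This gives a chain of length $n$, so $E$ is
extremal. The map $y\mapsto(P_y\cup\{o\},Q_y\cup\{o'\})$ identifies $K$ with
the interval of $E$ defined by $o\in X$ and $o'\in Y$.

Define $\psi(X,Y)$ to be $0$ if $o\in X$, and $2-2^{-|X|}$ otherwise. Let
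$x=(X,Y)$ and $x'=(X',Y')$ be incomparable. We claim that
$$\psi(x)+\psi(x')\geq\psi(x\wedge x')+\psi(x\vee x'),$$
with strict inequality unless $o\in X\cap X'$. If $o\in X\cap X'$, all four
terms vanish. If $o\in X\setminus X'$, then $\psi(x')>\psi(x\wedge x')$ and
the other two terms vanish. If $o\notin X\cup X'$, the claim follows from
$2^{-|X|}+2^{-|X'|}\leq2^{-|X\cap X'|}$ and $\psi<2$. Define $\psi'$ dually,
using $o'$ and $Y$.

Extend $f_B$ and $f_0$ by zero outside $K$, and add $W(\psi+\psi')$ to each,
where $W$ is a large constant. Call the results $F_B$ and $F_0$. They agree
with $f_B$ and $f_0$ on $K$, and with each other outside $K$. Since
$0\leq f_B\leq2\alpha$, we can choose $W$ so that $F_B$ is submodular for all
good $B$, and so that $F_0\geq\alpha$ everywhere.

Suppose that an algorithm makes at most $t$ evaluations, one of them at its
output. Fix its random choices and answer its questions according to $F_0$.
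By Lemma \ref{hidden}, with probability at least $1-o(1)-2te^{-\alpha/20}$,
the set $B$ is good and $F_B$ would have given the same answers. In that case
the output on $F_B$ has value at least $\alpha$, so it is not a minimizer.
Averaging over the random choices, we conclude that
$t=\Omega(e^{\alpha/20})$. Since $\alpha$ has the order of $\sqrt n/\log^2n$,
Theorem \ref{lower} follows.
\end{proof}

\section{Running Time on Semidistributive Lattices}

From now on, $L$ is semidistributive, and $f$ is a submodular function with
integer values in $[-Z,Z]$, where $Z\geq2$ is given. Recall that
$N=n+\log Z$. We represent an element by the set of join-irreducibles below
it, and we count an evaluation of $f$ as one step. From the table of $L$, we
can compute joins, meets, and the table of any interval in polynomial time.

\begin{theorem}\label{quasi}
On any semidistributive lattice, $f$ can be minimized deterministically in
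time $N^{O(\log n)}$.
\end{theorem}

We will reduce the problem to smaller intervals of a particular kind. For
$j\in J$, let $j_*$ be the unique element covered by $j$.

\begin{lemma}\label{side}
Suppose that $j\in J$, $j_*\leq a$ and $j\not\leq a$. Then
$[a,a\vee j]=[a,b]\sqcup\{a\vee j\}$ for some $b$. Every $x\leq a\vee j$
satisfies either $x\geq j$ or $x\leq b$.
\end{lemma}

\begin{proof}
An element $z\in[a,a\vee j]$ differs from $a\vee j$ exactly when
$z\wedge j=j_*$. By meet-semidistributivity, there is a largest such element
$b$. If $x\leq a\vee j$ and $x\not\leq b$, then $b\vee x=a\vee j=b\vee j$. By
join-semidistributivity, $x\wedge j\not\leq b$. Since $j_*\leq b$, this forces
$x\geq j$.
\end{proof}

We call $[a,b]$ a {\it side} of $L$, {\it belonging to} $j$. In a distributive
lattice, every side is a single element. In the pentagon, the interval $[a,b]$
of our earlier example is a side belonging to $d$.

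\begin{lemma}\label{ellipsoid}
Let $J_0$ be an order ideal of the poset $J$. Let $X_0$ be the set of elements
of $L$ which lie above no element of $J\setminus J_0$. We can find $y\in L$
with $f(y)\leq\min_{X_0}f$ using $N^{O(1)}$ steps, together with $N^{O(1)}$
minimizations of $f$ on sides belonging to elements of $J_0$.
\end{lemma}

\begin{proof}
If $J_0$ is empty, take $y=\zeroh$. Otherwise, let $\mO$ be the polytope of
order-reversing maps $p:J_0\to[0,1]$. For $x\in X_0$, let $u(x)\in\mO$ be the
indicator vector of the set of join-irreducibles below $x$. Given $p\in\mO$,
we will construct a chain $\oneh=y_0>y_1>\dots>y_r=\zeroh$ and an affine
function $\ell$ on $\R^{J_0}$ such that
\begin{equation}\label{separate}
\ell(u(x))\leq f(x)\ \text{ for all }x\in X_0,
\qquad\ell(p)\geq\min_sf(y_s).
\end{equation}

List $J$ as $j_1,\dots,j_n$, in an order which extends its partial order, with
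the elements of $J_0$ first and in weakly decreasing order of $p$. Suppose
that $y_s\neq\zeroh$ has been defined. Let $d_s$ be the least $d$ such that
$y_s$ is the join of those $j_i\leq y_s$ with $i\leq d$. Put
$$a_s=\bigvee\{j_i\mid j_i\leq y_s,\ i<d_s\}.$$
Then $y_s=a_s\vee j_{d_s}$ and $j_{d_s}\not\leq a_s$. Also
$(j_{d_s})_*\leq a_s$, because the join-irreducibles strictly below $j_{d_s}$
come earlier in the list. So Lemma \ref{side} gives a side $[a_s,b_s]$. If
$j_{d_s}\in J_0$, let $y_{s+1}$ be a minimizer of $f$ on this side. Otherwise,
let $y_{s+1}=b_s$. Define
$$\ell(v)=f(\zeroh)+\sum_{s:\ j_{d_s}\in J_0}
v(j_{d_s})\bigl(f(y_s)-f(y_{s+1})\bigr).$$

Let $x\in X_0$, and put $z=(x\wedge y_s)\vee y_{s+1}$. By submodularity,
$$f(x\wedge y_s)-f(x\wedge y_{s+1})\geq f(z)-f(y_{s+1}).$$
If $x\geq j_{d_s}$, then $j_{d_s}\in J_0$ and $z=y_s$. If not, Lemma
\ref{side} shows that $z\in[y_{s+1},b_s]$. The right-hand side is then
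non-negative, whichever way $y_{s+1}$ was chosen. Summing over $s$ gives the
first half of (\ref{separate}).

For the second half, note that $p$ is a convex combination of the indicator
vectors $e_k$ of the sets $\{j_1,\dots,j_k\}$, for $0\leq k\leq|J_0|$. So it
is enough to bound $\ell(e_k)$. Let $s_0$ be the first $s$ with $d_s\leq k$,
or let $s_0=r$ if there is none. Then
$$\ell(e_k)=f(y_{s_0})-\sum_{s>s_0,\ d_s>k}\bigl(f(y_s)-f(y_{s+1})\bigr).$$
Divide the indices in this sum into maximal runs of consecutive integers. A
run $i+1,\dots,l$ contributes $f(y_{i+1})-f(y_{l+1})$ to the sum, and it is
preceded by an index $i$ with $d_i\leq k$.

We have $a_i\leq y_{i+1}$. If $s$ is in the run and $a_i\leq y_s$, then
$a_i\leq a_s\leq y_{s+1}$, because $d_i<d_s$. By induction,
$a_i\leq y_{l+1}\leq y_{i+1}\leq b_i$. But $j_{d_i}\in J_0$, so $y_{i+1}$
minimizes $f$ on $[a_i,b_i]$. Hence the contribution of each run is at most
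zero, and $\ell(e_k)\geq f(y_{s_0})$. This proves (\ref{separate}).

Now let $x^\circ$ minimize $f$ on $X_0$. Put $\eta=1/(4nZ)$ and
$S=(1-\eta)u(x^\circ)+\eta\mO$. The volume of $S$ is at least $\eta^n/n!$. The
linear coefficients of $\ell$ are integers whose absolute values sum to at
most $2nZ$. So $\ell\leq f(x^\circ)+1/2$ on $S$. On the other hand, unless
some $y_s$ has $f(y_s)\leq f(x^\circ)$, we have $\ell(p)\geq f(x^\circ)+1$. In
that case $\ell$ separates $p$ from $S$.

Run the central-cut ellipsoid method [GLS2, Theorem 3.2.1], starting from a
ball containing $\mO$. At a centre $p\notin\mO$, cut with a violated
inequality of $\mO$. At a centre $p\in\mO$, cut with $\ell$, stopping if
$\ell$ is constant. If we never evaluated $f$ at an element with value at most
$f(x^\circ)$, every cut would be valid for $S$. After $N^{O(1)}$ steps we would
then have an ellipsoid containing $S$ with volume less than $\eta^n/n!$, which
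is impossible. So we stop after that many steps and return the best element
evaluated.
\end{proof}

A side may be almost as large as $L$. However, if a side belonging to $j$ has
many irreducibles, then $[j,\oneh]$ has few, and we can deal with that
interval separately.

\begin{proof}[Proof of Theorem \ref{quasi}]
By Proposition \ref{equal}, we may measure $L$ and its intervals by their
numbers of meet-irreducibles. Let $J_0$ be the set of $j\in J$ which lie below
more than $n/2$ elements of $M$. This is an order ideal. If $j\notin J_0$,
then $[j,\oneh]$ has at most $n/2$ meet-irreducibles.

Let $[a,b]$ be a side belonging to $j\in J_0$. Its meet-irreducibles have the
form $b\wedge m$ with $m\geq a$ and $m\not\geq b$. Such an $m$ is not above
$j$, since $a\vee j>b$. So $[a,b]$ has fewer than $n/2$ meet-irreducibles.

Every element of $L$ lies in $X_0$ or in one of the intervals $[j,\oneh]$ with
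$j\notin J_0$. We minimize $f$ on each of these intervals, apply Lemma
\ref{ellipsoid}, and keep the best result. This takes $N^{O(1)}$ steps and
$N^{O(1)}$ recursive calls. Each call is on a semidistributive lattice with at
most $n/2$ meet-irreducibles. The recursion therefore has $O(\log n)$ levels,
and the theorem follows.
\end{proof}

\section{Cambrian Lattices}

Let $W$ be a finite reflection group with positive roots $\Phi^+$. Weak order
on $W$ is the order by inclusion of the inversion sets
$I(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\}$. It is a
semidistributive lattice [LC]. Its lattice quotients are therefore
semidistributive, since for finite lattices this property passes to quotients.

The Cambrian lattices [Re] are among these quotients. They are trim, as was
shown in [Th] for types $A$ and $B$, in [IT] for Weyl groups, and in [Mu] in
general. For a Cambrian lattice, $n=|\Phi^+|$. For example, the Tamari lattice
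which is a quotient of the symmetric group $S_k$ has $n=\binom k2$, while its
size is the $k$th Catalan number.

\begin{theorem}\label{cambrian}
Let $L$ be a lattice quotient of weak order on a finite reflection group. Then
$f$ can be minimized deterministically in time $N^{O(1)}$, where the exponent
is an absolute constant. In particular, on a Cambrian lattice the time is
polynomial in $|\Phi^+|$ and $\log Z$.
\end{theorem}

Define the {\it depth} of a semidistributive lattice to be zero if the lattice
has one element, and otherwise to be one more than the largest depth of a
side. Applying Lemma \ref{ellipsoid} recursively with $J_0=J$, we can minimize
$f$ on a lattice of depth $d$ in time $N^{O(d)}$. So our task is to bound the
depth.

\subsection*{Labelling by roots}
In this subsection, $W$ is a Weyl group, with a crystallographic root system,
and $L$ is a quotient of its weak order. We recall some standard facts.

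\begin{proposition}[{see [BB, Chapters 3 and 4]}]\label{weak}
The map $v\mapsto uv$ is an isomorphism from $[e,u^{-1}w_0]$ to $[u,w_0]$, and
on this interval $I(uv)=I(u)\sqcup uI(v)$. In particular, a cover
$u\lessdot us$ adds one inversion. If $u\lessdot us_1$ and $u\lessdot us_2$
add distinct roots $\beta_1$ and $\beta_2$, then $[u,us_1\vee us_2]$ consists
of two chains which meet only at their ends. One chain adds $\beta_1$ first
and $\beta_2$ last, and the other does the reverse. Every other root added is
$k_1\beta_1+k_2\beta_2$ for some integers $k_1,k_2\geq1$.
\end{proposition}

As in [Th], we transfer these labels to $L$. For $y\in L$, let $\pid(y)$ and
$\piu(y)$ be the bottom and top of its fibre. Suppose that $y\lessdot y'$. Any
cover of $\piu(y)$ below $\piu(y)\vee\pid(y')$ lies in the fibre of $y'$, so
some cover of $W$ maps to $y\lessdot y'$. If $u\lessdot u'$ is any such cover,
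then
$$\emptyset\neq I(\pid(y'))\setminus I(\piu(y))\subseteq I(u')\setminus I(u).$$
Thus both sets consist of one root, which we call the {\it label} of
$y\lessdot y'$.

The labels along a chain of $L$ are distinct, since inversion sets increase.
Also, suppose that $y\lessdot y'$ and $z\lessdot z'$, with $y\leq z$,
$y'\leq z'$ and $y'\not\leq z$. Then these two covers have the same label.
Indeed, $I(\pid(y'))\setminus I(\piu(z))$ is non-empty, and it is contained in
both of the one-element sets which define the labels.

\begin{lemma}\label{first}
For each side of $L$, there is a linear form $\lambda$ with
$1\leq\lambda(\beta)\leq6$ for every label $\beta$ in that side.
\end{lemma}

\begin{proof}
Let the side be $[a,b]$, belonging to $j$. Put $u=\piu(j_*)$, let $us$ be a
cover of $u$ in the fibre of $j$, and write $\piu(a)=uv$. The element
$uv\vee us=u(v\vee s)$ lies in the fibre of $a\vee j$. So any label $\beta$ in
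$[a,b]$ satisfies $u^{-1}\beta\in I(v\vee s)\setminus I(v)$.

Let $\Psi$ be the set of positive roots in which the simple root $\alpha_s$
has non-zero coefficient. Take a point in the chamber of $v$, and subtract a
large multiple of the fundamental weight corresponding to $s$. The resulting
point lies in a chamber with inversion set $I(v)\cup\Psi$. This chamber is an
upper bound for $v$ and $s$, so $u^{-1}\beta\in\Psi$.

Let $\lambda(\beta)$ be the coefficient of $\alpha_s$ in $u^{-1}\beta$. The
coefficients of a positive root in a crystallographic root system are integers
no larger than 6, so $\lambda$ has the required property.
\end{proof}

\begin{lemma}\label{double}
Let $H$ be an interval of $L$, and let $\lambda$ be a linear form which is at
least $r>0$ on all the labels in $H$. Then $\lambda$ is at least $2r$ on all
the labels in any side of $H$.
\end{lemma}

\begin{proof}
Call a label $\beta$ {\it low} if $\lambda(\beta)<2r$. Suppose that $w$ is
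covered in $H$ by distinct elements $w_1$ and $w_2$, with labels $\beta_1$ and
$\beta_2$. Lift these covers to covers of $\piu(w)$, and consider the two
chains of Proposition \ref{weak}. Their images are maximal chains of
$[w,w_1\vee w_2]$. The last edge of either chain is not collapsed, since
otherwise the first edge of the other would be. The roots other than $\beta_1$
and $\beta_2$ are not low. So the two chains have the same low labels, namely
those of $\beta_1$ and $\beta_2$ which are low.

We now make two downward inductions on $w$, of a kind familiar from [BEZ].
First, for $w\leq y$ in $H$, all maximal chains of $[w,y]$ have the same set
of low labels. For two chains with the same first step, this follows by
induction. If the first steps are to $w_1\neq w_2$, induction lets us replace
the chains by the two just described, each followed by one fixed chain from
$w_1\vee w_2$ to $y$. We may therefore define $\phi(y)$ to be the set of low
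labels on any maximal chain from the bottom of $H$ to $y$.

Second, $\phi(x\vee y)=\phi(x)\cup\phi(y)$ for all $x,y\geq w$ in $H$. This is
clear if $x=w$ or $y=w$. Otherwise choose $w\lessdot w_1\leq x$ and
$w\lessdot w_2\leq y$, and put $z=w_1\vee w_2$. By the first paragraph,
$\phi(z)=\phi(w_1)\cup\phi(w_2)\subseteq\phi(x)\cup\phi(y)$. Using the
induction hypothesis at $w_2$ and then at $w_1$, we get
$$\phi(x\vee y)=\phi(x\vee z)\cup\phi(y)=\phi(x)\cup\phi(z)\cup\phi(y)
=\phi(x)\cup\phi(y).$$

Finally, let $[a,b]$ be a side of $H$, belonging to a join-irreducible $j$ of
$H$. Let $\beta$ be the label of $j_*\lessdot j$. Then
$\phi(a\vee j)=\phi(a)\cup\phi(j)\subseteq\phi(a)\cup\{\beta\}$. So the only
possible low label in $[a,a\vee j]$ is $\beta$. But $\beta$ is also the label
of $b\lessdot a\vee j$, and labels along a chain are distinct. Hence there is
no low label in $[a,b]$.
\end{proof}

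\subsection*{Proof of Theorem \ref{cambrian}}
Suppose first that $W$ is a Weyl group. Consider a sequence
$L,H_1,H_2,H_3,H_4$ in which each term is a side of the one before. By Lemma
\ref{first}, some linear form takes values between 1 and 6 on the labels of
$H_1$. By Lemma \ref{double}, it is at least 8 on the labels of $H_4$. So
$H_4$ has no labels, and is a single element. Thus $L$ has depth at most 4.

If $W$ is dihedral, every side of $L$ is a chain, so the depth is at most 2.
The two remaining irreducible groups give only finitely many lattices.

For reducible $W$, the lattice $L$ is a product of quotients of the weak
orders of the irreducible factors. A side of a product is isomorphic to a side
of one factor, so the depth of a product is the largest depth of a factor. In
all cases the depth is bounded by an absolute constant, and the theorem
follows from Lemma \ref{ellipsoid}. \qed

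\begin{thebibliography}{FKMTT}

\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, {\it Combinatorics of Coxeter
Groups}, Springer, 2005.

\bibitem[BEZ]{BEZ} A. Bj\"orner, P. Edelman and G. Ziegler, Hyperplane
arrangements with a lattice of regions, {\it Discrete Comput. Geom.} {\bf 5}
(1990).

\bibitem[DVZ]{DVZ} D. Dadush, L. V\'egh and G. Zambelli, Geometric rescaling
algorithms for submodular function minimization, arXiv:1707.05065.

\bibitem[Ed]{Ed} J. Edmonds, Submodular functions, matroids, and certain
polyhedra, in {\it Combinatorial Structures and their Applications}, Gordon
and Breach, 1970.

\bibitem[FJN]{FJN} R. Freese, J. Je\v zek and J. B. Nation, {\it Free
Lattices}, Amer. Math. Soc., 1995.

\bibitem[FKMTT]{FKMTT} S. Fujishige, T. Kir\'aly, K. Makino, K. Takazawa and
S. Tanigawa, Minimizing submodular functions on diamonds via generalized
fractional matroid matchings, {\it J. Combin. Theory Ser. B} {\bf 157} (2022).

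\bibitem[GLS1]{GLS1} M. Gr\"otschel, L. Lov\'asz and A. Schrijver, The
ellipsoid method and its consequences in combinatorial optimization,
{\it Combinatorica} {\bf 1} (1981).

\bibitem[GLS2]{GLS2} M. Gr\"otschel, L. Lov\'asz and A. Schrijver,
{\it Geometric Algorithms and Combinatorial Optimization}, Springer, 1988.

\bibitem[IFF]{IFF} S. Iwata, L. Fleischer and S. Fujishige, A combinatorial
strongly polynomial algorithm for minimizing submodular functions,
{\it J. ACM} {\bf 48} (2001).

\bibitem[IT]{IT} C. Ingalls and H. Thomas, Noncrossing partitions and
representations of quivers, {\it Compos. Math.} {\bf 145} (2009).

\bibitem[KL]{KL} A. Krokhin and B. Larose, Maximizing supermodular functions
on product lattices, with application to maximum constraint satisfaction,
{\it SIAM J. Discrete Math.} {\bf 22} (2008).

\bibitem[Ku]{Ku} F. Kuivinen, On the complexity of submodular function
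minimisation on diamonds, {\it Discrete Optim.} {\bf 8} (2011).

\bibitem[LC]{LC} C. Le Conte de Poly-Barbut, Sur les treillis de Coxeter
finis, {\it Math. Inform. Sci. Humaines} {\bf 125} (1994).

\bibitem[Lo]{Lo} L. Lov\'asz, Submodular functions and convexity, in
{\it Mathematical Programming: The State of the Art}, Springer, 1983.

\bibitem[Ma]{Ma} G. Markowsky, Primes, irreducibles and extremal lattices,
{\it Order} {\bf 9} (1992).

\bibitem[Mu]{Mu} H. M\"uhle, Trimness of closed intervals in Cambrian
semilattices, {\it C. R. Math. Acad. Sci. Paris} {\bf 354} (2016).

\bibitem[Pr]{Pr} A polynomial time algorithm for minimizing submodular
functions on modular lattices, preprint, arXiv:2612.47210.

\bibitem[Re]{Re} N. Reading, Cambrian lattices, {\it Adv. Math.} {\bf 205}
(2006).

\bibitem[Sc]{Sc} A. Schrijver, A combinatorial algorithm minimizing submodular
functions in strongly polynomial time, {\it J. Combin. Theory Ser. B} {\bf 80}
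(2000).

\bibitem[SF]{SF} Z. Svitkina and L. Fleischer, Submodular approximation:
sampling-based algorithms and lower bounds, {\it SIAM J. Comput.} {\bf 40}
(2011).

\bibitem[Th]{Th} H. Thomas, An analogue of distributivity for ungraded
lattices, {\it Order} {\bf 23} (2006), arXiv:math/0502278.

\bibitem[TW]{TW} H. Thomas and N. Williams, Rowmotion in slow motion,
{\it Proc. Lond. Math. Soc.} {\bf 119} (2019).

\end{thebibliography}

\end{document}
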